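# Weak well-posedness for stochastic heat, wave and Volterra equations driven by stable white noise

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove existence and uniqueness in law for the stochastic heat equation on $\mathbb R^d$ with multiplicative $\alpha$-stable space-time white noise, when the noise coefficient is bounded, uniformly positive and Hölder continuous of any positive order. The result holds in the whole range $\alpha<\min(2,1+2/d)$ where the additive equation has a random field solution. The noise may be one-sided, and a bounded Hölder drift is allowed if $\alpha\ge1$. This is a special case of a theorem for Volterra-type equations with $\alpha$-integrable kernels, which also covers the wave equation in dimensions one and two. The proof iterates a backward parametrix expansion along degenerate stable systems of increasing dimension.

## 1. Introduction

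We study uniqueness in law for
$$\partial_tu=\Delta u+b(t,x,u)+\sigma(t,x,u)\,\dot L\qquad\text{on }(0,T]\times\mathbb R^d,\tag{1.1}$$
where $\dot L$ is a strictly $\alpha$-stable space-time white noise, $\alpha\in(0,2)$. For a stable SDE, a non-degenerate Hölder noise coefficient determines the law of the solution, however small its exponent $\gamma$ is. We show that the same is true for (1.1).

**Related results for Gaussian noise.** When $d=1$, Mytnik and Perkins [MP11] proved pathwise uniqueness for $\gamma>3/4$. Mueller, Mytnik and Perkins [MMP14] showed that uniqueness in law fails for $\sigma(u)=|u|^\gamma$, $\gamma<3/4$. For non-degenerate $\sigma$, Han obtained uniqueness in law for $\gamma>2/3$ [Han26a] and then for every $\gamma>0$ [Han26b]. Hamaguchi [Ham23] treated Volterra equations with completely monotone kernels, under a condition relating $\gamma$ to the singularity of the kernel.

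**Related results for stable noise.** Mueller [Mue98] and Mytnik [Myt02] constructed solutions of (1.1) for one-sided noise and power coefficients. For $d=1$, $\alpha>1$ and noise without negative jumps, Yang and Zhou [YZ17] proved pathwise uniqueness for nondecreasing Hölder coefficients in a restricted range of $(\alpha,\gamma)$. In the same setting, Maitra [Mai22] proved uniqueness in law for $\sigma(u)=u^\gamma$, $\gamma\in(1/\alpha,1)$, by duality. Lipschitz coefficients were considered by Balan [Bal14] on bounded domains and by Chong [Cho17] on $\mathbb R^d$. Chong constructed a solution and left uniqueness open. As far as we know, uniqueness for general non-degenerate Hölder coefficients was open for every $\alpha$ and $d$.

**Mathematical outline.** Our starting point is the method used by Marino [Mar21, Chapter 4] and Marino and Menozzi [MM21] for finite chains of equations in which a stable noise acts on one component only. It is a backward parametrix, in the line of [MS67, BP09]. The coefficients are frozen along a flow determined by the terminal point, the jumps are cut at the intrinsic scale of the system, and the frozen kernels are controlled uniformly in the freezing parameter. As in [SSW12] and [Mar21, Chapter 3], we take all the smoothing from a fixed truncated stable part of the noise.

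Finitely many linear functionals of the solution of (1.1) form a degenerate stable system. This system is not closed, because the parametrix error involves the value of $u$ at one more point. We add that value to the system and expand again. After $k$ steps the dimension is of order $k$, so every estimate must hold with a constant $C^k$. Three difficulties arise.

1. *The freezing point.* Each jump creates a singularity of $u$, and the jumps are dense, so stopping times cannot keep $\sigma(u)$ near a constant. We record a growing set of large jumps and predict the rest of the solution from a finite list of signs (Lemma 3.1). That lemma is a pathwise martingale inequality, in the spirit of [ABP+13].
2. *The intrinsic scale.* There are no dilations to define it. We use a variant of Lewis' change of density [Lew78], constructed by iteration as in [CP15]. The smoothing estimate then follows from the Brascamp–Lieb and Santaló inequalities (Proposition 4.1). Combining Lewis' position with Brascamp–Lieb is an idea of Ball [Bal91].
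3. *The integration over the $k$ points.* We must integrate the maximal likelihood of a point process, a quantity known in coding theory as a Shtarkov sum [Sht87]. We bound it by subordination and an inequality for complex Gaussian measures (Proposition 4.3). The point process resembles the dual process of [Myt98].

### 1.1 Complete model and assumptions

Let $E$ be a Borel subset of a Euclidean space, with a $\sigma$-finite measure. We equip $Z:=(0,T]\times E$ with the product measure $dz$, and write $t(z)$ for the time coordinate of $z$. We consider
$$u(z)=g(z)+\int_ZG(z,w)\,b(w,u(w))\,dw+\int_ZG(z,w)\,\sigma(w,u(w))\,L(dw).\tag{1.2}$$
Here $u$, $g$ and $G$ take values in $\mathbb R^n$, while $b$ and $\sigma$ are real valued. All the data are Borel.

The noise is built from an $(\mathcal F_t)$-Poisson measure $\mathcal P$ with intensity $dz\,\nu(dr)$, where
$$\nu(dr)=(c_+\mathbf 1_{r>0}+c_-\mathbf 1_{r<0})\,|r|^{-1-\alpha}dr,\qquad c_\pm\ge0,\quad c_++c_->0,$$
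and $c_+=c_-$ if $\alpha=1$. Put $c_0:=(c_+-c_-)/(1-\alpha)$, with $c_0:=0$ if $\alpha=1$. For predictable $F$ and $m>0$ with $|F|\le m$ and $\mathbb E\int m^\alpha<\infty$, we set
$$\int F\,dL=\int_{|r|m\le1}rF\,d\tilde{\mathcal P}+\int_{|r|m>1}rF\,d\mathcal P+c_0\int Fm^{\alpha-1}dz,\tag{1.3}$$
where the tilde denotes compensation. This does not depend on $m$, since $\int_{\rho'<|r|\le\rho}r\,\nu(dr)=c_0(\rho^{1-\alpha}-\rho'^{1-\alpha})$. Estimating the three terms separately and letting $m\downarrow|F|$ gives
$$\mathbb P\Big(\Big|\int F\,dL\Big|>1\Big)\le C\,\mathbb E\int|F|^\alpha dz.\tag{1.4}$$

Let $\iota:=0$ if $b\equiv0$ and $\iota:=1$ otherwise, and set
$$\omega(r):=r^\alpha+\iota r,\qquad r\ge0.$$
For some $K\ge1$ and $\gamma\in(0,1)$, we assume the following.

**[G]** $G(z,w)=0$ if $t(w)\ge t(z)$, $\int\omega(|G(z,w)|)\,dw<\infty$ for each $z$, and
$$\lim_{h\to0}\ \sup_z\int_{t(w)>t(z)-h}\omega(|G(z,w)|)\,dw=0.$$

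**[UE]** $K^{-1}\le\sigma\le K$.

**[R]** $|b|\le K$, and the $\gamma$-Hölder seminorms $[\sigma(z,\cdot)]_\gamma$ and $[b(z,\cdot)]_\gamma$ are at most $K$.

**[D]** If $\iota=1$, then for all $k\ge1$, all $t$ and all $\psi=\sum_{i=1}^k\xi_i\cdot G(z_i,\cdot)$,
$$\int_{t(w)>t}|\psi|\,dw\le K\Big(k+\int_{t(w)>t}|\psi|^\alpha dw\Big).$$

Without drift, [D] is void. The kernel then needs no regularity, scaling or non-degeneracy.

**Organization of the paper.** Section 2 states the results. Section 3 constructs the expansion, Section 4 gives the two estimates on the proxy, and Section 5 concludes. Two elementary proofs are left to the Appendix.

## 2. Basic notations and main results

The constants $C,c>0$ depend only on $\alpha,c_\pm,n,\gamma,K$.

**Definition 2.1.** A weak solution of (1.2) consists of a filtered probability space, a noise $L$ as above and a predictable field $u$ such that (1.2) holds almost surely for each $z$. The equation is weakly well-posed if a weak solution exists and the finite-dimensional distributions of $(u,L)$ are the same for all weak solutions.

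**Theorem 2.2.** *Under* [G], [UE], [R] *and* [D], *Equation (1.2) is weakly well-posed.*

**Corollary 2.3.** *Let $n=1$ and assume* [UE] *and* [R], *with $b\equiv0$ if $\alpha<1$. The following equations, in mild form and with bounded initial data, are weakly well-posed:*

1. *the heat equation (1.1), on $\mathbb R^d$ or on a bounded domain with Dirichlet conditions, if $\alpha<1+2/d$;*
2. *the wave equation $\partial_t^2u=\Delta u+b+\sigma\dot L$ on $\mathbb R^d$, for $d\in\{1,2\}$;*
3. *the Volterra equation $X_t=g(t)+\int_0^t\mathsf k(t-t')\,[b(t',X_{t'})dt'+\sigma(t',X_{t'})dL_{t'}]$, for any $\mathsf k\in L^\alpha(0,T)$.*

*Proof.* The space integral of $|G|^\alpha$ at time lag $t$ is at most $Ct^{-d(\alpha-1)/2}$ for the heat kernel. For the wave kernel it equals $Ct$ if $d=1$ and $Ct^{2-\alpha}$ if $d=2$. The same formulas hold with $1$ in place of $\alpha$, and [G] follows. It is immediate in the third case.

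For $\alpha\ge1$ we have $|\psi|\le1+|\psi|^\alpha$. This gives [D] whenever the supports of the $G(z,\cdot)$ have uniformly bounded measure. The remaining case, the heat kernel on $\mathbb R^d$, is treated in the Appendix. ∎

**Corollary 2.4.** *Under the assumptions of Theorem 2.2, suppose that some solution is a measurable function of its noise. Then every solution is given by that function, so pathwise uniqueness holds.*

*Proof.* The identity $u(z)=F_z(L)$ a.s. is a property of the joint law of $(u,L)$. ∎

Chong [Cho17] constructs such a solution of (1.1) when $\alpha<1+2/d$, $b\equiv0$, $\sigma=\sigma(u)$ is Lipschitz and the initial datum is bounded and continuous. Under [UE], his solution is therefore the only one.

**Remark 2.5** (Systems). Consider a driftless system with a scalar kernel $G_0$ satisfying [G] and an isotropic $\mathbb R^n$-valued stable noise. Let its matrix coefficient $\varsigma$ be Hölder continuous and bounded, with bounded inverse. Write the jumps of $\varsigma\dot L$ as $r\mathsf e$, with $\mathsf e$ in a half-sphere. Their compensator is $\sigma^\alpha\,dz\,d\mathsf e\,|r|^{-1-\alpha}dr$, where $\sigma^\alpha=c|\det\varsigma|^{-1}|\varsigma^{-1}\mathsf e|^{-n-\alpha}$. Dividing $r$ by $\sigma$ gives a point process with deterministic compensator, hence a Poisson measure. The system thus has the form (1.2), with $\mathsf e$ included in the space variable and $G=G_0\mathsf e$, and the law of $u$ is unique.

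**Remark 2.6** (On the assumptions). The condition $\alpha<1+2/d$ is needed to define the stochastic convolution even for $\sigma\equiv1$. For $\alpha<1$, drifts of arbitrary Hölder order cannot be allowed in Corollary 2.3, because uniqueness fails for $\mathsf k\equiv1$ and $\alpha+\gamma<1$ [TTW74]. We do not treat vanishing or unbounded coefficients such as $u^\gamma$.

## 3. Proof through a perturbative approach

### 3.1 Reduction to a short time strip

Let $\mathbb L$ be the separable space of functions $\psi$ on $Z$ with $\int\omega(|\psi|)<\infty$. Given a weak solution, put
$$M(\psi):=\int\psi\,b(w,u(w))\,dw+\int\psi\,\sigma(w,u(w))\,L(dw).$$
Then $u(z)=g(z)+M(G(z,\cdot))$, and by (1.4),
$$\mathbb P(|M(\psi)|>a)\le C\int\omega(|\psi|/a),\qquad a>0.\tag{3.1}$$

Fix a dense sequence $(\psi_l)$ in $\mathbb L$, stable under truncation at rational times. We can approximate $G(z,\cdot)$, measurably in $z$ and as fast as we wish, by terms of this sequence that vanish after some rational time $q<t(z)$. By (3.1) and the Borel–Cantelli lemma, $M(G(z,\cdot))$ has a predictable version that is a Borel function of $z$ and $(M(\psi_l))_l$. This function is the same for all solutions. We always use such versions.

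The construction has one small parameter $\delta\in(0,1)$, chosen in Section 5. Set
$$\Lambda:=K^2,\qquad\varrho:=e/\delta,\qquad J:=\varrho^{2+1/\alpha}.$$
For $t_*\in[0,T)$ and $h,\varepsilon>0$, let $t_0:=\min(t_*+h,T)$ and $S:=(t_*,t_0]\times E$. For $z\in S$ define
$$g_*(z):=g(z)+M\big(G(z,\cdot)\mathbf 1_{t(\cdot)\le t_*}\big),\qquad\Gamma_z:=\varepsilon^{-1}G(z,\cdot)\mathbf 1_S,\qquad X(z):=M(\Gamma_z),$$
so that $u=g_*+\varepsilon X$. The rescaled coefficients are
$$A^1(z,y)=A^3(z,y):=\sigma(z,g_*(z)+\varepsilon y)^\alpha,\qquad A^2(z,y):=b(z,g_*(z)+\varepsilon y).$$
We choose first $\varepsilon$ and then $h$, independently of $t_*$, so that
$$A^1\ge\Lambda^{-1},\qquad|A^\ell|\le\Lambda,\qquad[A^\ell(z,\cdot)]_\gamma\le\delta,\qquad\sup_{z\in S}\int\omega(|\Gamma_z|)\le J^{-1}.\tag{3.2}$$
The $A^\ell$ are $\mathcal F_{t_*}$-measurable, and we write $\mathbb E_*:=\mathbb E[\,\cdot\,|\mathcal F_{t_*}]$.

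Fix $\phi\in\mathbb L$ supported in $S$, and a positive $m_0\in\mathbb L$ with $m_0\ge|\phi|$. Our aim is to express $\mathbb E_*e^{iM(\phi)}$ in terms of $g_*$ alone. Constants $C_\phi$ may also depend on $\phi$, $m_0$ and $\delta$.

### 3.2 Configurations and the reference flow

A *configuration* of length $k\ge0$ is a list $\mathbf c=(z_i,j_i,s_i,\ell_i)_{1\le i\le k}$. The points $z_i\in S$ have times $t_i:=t(z_i)$ with $t_0>t_1>\dots>t_k$. They carry marks
$$j_i\in\mathbb N_0,\qquad s_i\in\{-1,1\}^n,\qquad\ell_i\in\{1,2,3\}.$$
We write $\mathbf c_i$ for the first $i$ entries, and $\int d\mathbf c$ for integration over the points and summation over the marks. With $N:=nk+1$, $\tau_i:=2^{-j_i}$ and $\Gamma_i:=\Gamma_{z_i}$, put
$$V_k:=(\phi,\Gamma_1,\dots,\Gamma_k):S\to\mathbb R^N,\qquad s:=(0,s_1,\dots,s_k),\qquad H_k:=s\cdot V_k,$$
$$D:=\operatorname{diag}(1,\tau_1^2I_n,\dots,\tau_k^2I_n),\qquad m_k:=\max\big\{m_{k-1},\ |H_{k-1}|+\sqrt n\,|\Gamma_k|,\ |V_k|\big\}.$$
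A jump of size $r$ at $w$ is called *large* if $|r|m_k(w)>1$. The function $m_k$ depends only on $\mathbf c_{k-1}$ and $z_k$. Moreover,
$$|V_k|\le m_k,\qquad|H_k|\le m_k,\tag{3.3}$$
$$V_k=(V_{k-1},0)\ \text{ and }\ m_k=m_{k-1}\qquad\text{on }\{t(w)\ge t_k\}.\tag{3.4}$$
When the configuration is fixed, we drop the index $k$ from $V$ and $m$.

**Lemma 3.1** (Reference flow). *There is a Borel function $v(\mathbf c,z)\in\mathbb R^n$ such that, for every configuration,*
$$\int_S\omega(m_k)\le\sum_{i=1}^ks_i\cdot v(\mathbf c_{i-1},z_i)+C\int_S\omega(m_0)+C\sum_{i=1}^k\int_S\omega(|\Gamma_i|).$$

*Proof.* Let $\bar\nu:=dw\,\nu(dr)$ and $c_1:=(c_++c_-)/\alpha$, so that $\bar\nu(|r|m>1)=c_1\int m^\alpha$. Put
$$f_i(w,r):=r\,\Gamma_i(w)\mathbf 1_{|r|m_i(w)\le1},\qquad Y_i:=\sum_{l\le i}s_l\cdot f_l.$$
Since $m_i\ge|\Gamma_i|$, we have $\int|f_i|^2d\bar\nu\le C\int|\Gamma_i|^\alpha$.

Suppose that $|r|m_0(w)\le1<|r|m_k(w)$, and let $i$ be the first index with $|r|m_i(w)>1$. Then $Y_k=rH_{i-1}$ at $(w,r)$. By the definition of $m_i$, either $|Y_k|>1/2$ or $2\sqrt n\,|r||V_k|>1$. Hence
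$$c_1\int m_k^\alpha\le c_1\int m_0^\alpha+C\int|V_k|^\alpha+4\int Y_k^2\,d\bar\nu.$$
We have $|V_k|^\alpha\le m_0^\alpha+\sum_i|\Gamma_i|^\alpha$ and
$$Y_k^2=\sum_i\big(2Y_{i-1}\,s_i\cdot f_i+(s_i\cdot f_i)^2\big).$$
This bounds $\int m_k^\alpha$ as claimed, with $v(\mathbf c_{i-1},z_i):=8c_1^{-1}\int Y_{i-1}f_i\,d\bar\nu$. For the linear part of $\omega$, use $m_k\le m_0+\sqrt n\sum_i|\Gamma_i|$. ∎

### 3.3 The frozen dynamics

Fix a configuration. Let $\mathcal N$ be the image of $\mathcal P$ under $(w,r)\mapsto(w,\sigma(w,u(w))r)$. On $S$, its compensator is $A^1(w,X(w))\,dw\,\nu(dr)$.

For a finite point measure $\eta$ on $\{|r|m>1\}$, let $|\eta|$ be its number of atoms, and put $\eta[\psi]:=\int r\psi(w)\,\eta(dw,dr)$. The *state* at time $t\in[t_*,t_k]$ is
$$\eta_t:=\mathcal N|_{\{t_*<t(w)\le t,\ |r|m(w)>1\}},\qquad x_t:=M(V\mathbf 1_{t(\cdot)\le t})-\eta_t[V]\in\mathbb R^N.$$
By (1.3), $(x_t,\eta_t)$ has the generator $\sum_\ell A^\ell(z,X(z))\mathcal L_z^\ell\,dz$, where, with $V$ and $m$ evaluated at $z$,
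$$\begin{aligned}
\mathcal L^1_z\varphi&:=\int_{|r|m\le1}\big[\varphi(x+rV,\eta)-\varphi(x,\eta)-rV\cdot\nabla_x\varphi\big]\nu(dr)+c_0m^{\alpha-1}V\cdot\nabla_x\varphi,\\
\mathcal L^2_z\varphi&:=\iota\,V\cdot\nabla_x\varphi,\\
\mathcal L^3_z\varphi&:=\int_{|r|m>1}\big[\varphi(x,\eta+\delta_{(z,r)})-\varphi(x,\eta)\big]\nu(dr).
\end{aligned}$$

We use the weighted norm
$$\|\varphi\|_{\mathbf c}:=\sup_{x,\eta}\,e^{-s\cdot x}\varrho^{-|\eta|}|\varphi(x,\eta)|.$$
By (3.3), for $p=1,2$,
$$|\mathcal L_z^1e^{ps\cdot x}|+|\mathcal L_z^2e^{ps\cdot x}|\le C\omega(m(z))e^{ps\cdot x},\qquad\|\mathcal L^3_z\varphi\|_{\mathbf c}\le C\varrho\,m(z)^\alpha\|\varphi\|_{\mathbf c}.\tag{3.5}$$
Thus $(e^{s\cdot x_t}\varrho^{|\eta_t|})^p\exp\big(-C\varrho^p\int_{t_*<t(w)\le t}\omega(m)\big)$ is a nonnegative local supermartingale, and
$$\mathbb E_*\big(e^{s\cdot x_t}\varrho^{|\eta_t|}\big)^p\le\exp\Big(C\varrho^p\int_S\omega(m)\Big).\tag{3.6}$$

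We freeze the coefficients at
$$\theta(z,\eta):=Jv(\mathbf c,z)+\eta[\Gamma_z],\qquad\tilde A^\ell(z,\eta):=A^\ell(z,\theta(z,\eta)).$$
The frozen evolution is split into two convolution operators in $x$:
$$\mathcal K_t^{\mathbf c}:=e^{\frac12\operatorname{Tr}(D\nabla_x^2)}\prod_{i:\,\ell_i\ne3}\mathcal L_{z_i}^{\ell_i}\ \exp\Big(\Lambda^{-1}\int_{t<t(w)\le t_0}\mathcal L_w^1\,dw\Big),$$
$$Q_{t,t'}:=\exp\Big(\int_{t<t(w)\le t'}\big[(\tilde A^1(w,\eta)-\Lambda^{-1})\mathcal L^1_w+\tilde A^2(w,\eta)\mathcal L^2_w\big]dw\Big).$$
Each exponential denotes the average over translations by the infinitely divisible law with that generator. The operator $\mathcal K_t^{\mathbf c}$ depends neither on $\eta$ nor on the frozen coefficients.

**Lemma 3.2** (Duhamel formula). *Let $\|\varphi_{t_k}\|_{\mathbf c}<\infty$. The equation*
$$\varphi_t=Q_{t,t_k}\varphi_{t_k}+\int_{t<t(z)<t_k}\tilde A^3(z,\eta)\,Q_{t,t(z)}\mathcal L^3_z\varphi_{t(z)}\,dz\tag{3.7}$$
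*has a solution on $[t_*,t_k]$ with*
$$\|\varphi_t\|_{\mathbf c}\le\|\varphi_{t_k}\|_{\mathbf c}\exp\Big(C\varrho\int_{t<t(w)<t_k}\omega(m)\Big).\tag{3.8}$$
*The function $U_t:=\mathcal K_t^{\mathbf c}\varphi_t$ satisfies, with $t=t(z)$ in the integral,*
$$\mathbb E_*U_{t_k}(x_{t_k},\eta_{t_k})=U_{t_*}(0,0)+\sum_{\ell=1}^3\int_{t_*<t(z)<t_k}\mathbb E_*\Big[\big(A^\ell(z,X(z))-\tilde A^\ell(z,\eta_t)\big)\mathcal L_z^\ell U_t(x_t,\eta_t)\Big]dz.\tag{3.9}$$

*Proof.* Since $Q_{t,t'}$ preserves positivity, (3.5) bounds its norm by $\exp(C\int_{t<t(w)\le t'}\omega(m))$. Picard iteration then gives $\varphi$ and (3.8).

Because of the Gaussian factor, every $x$-derivative of $U_t$ has bounded weighted norm, uniformly in $t$. The operator $\mathcal K_t^{\mathbf c}$ commutes with $Q$ and with all the $\mathcal L_z^\ell$. Applying it to (3.7) therefore gives
$$U_t-U_{t'}=\int_{t<t(z)\le t'}\sum_\ell\tilde A^\ell(z,\eta)\,\mathcal L^\ell_zU_{t(z)}\,dz.$$
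We apply Itô's formula between the finitely many jumps of $\eta_t$, and compensate those jumps. The local martingale terms are square integrable by (3.6) with $p=2$. This proves (3.9). ∎

### 3.4 Expansion along the proxy

Let $p_\tau$ be the centred Gaussian density on $\mathbb R^n$ with covariance $\tau^2I_n$. The next lemma is proved in the Appendix.

**Lemma 3.3.** *Let $F:\mathbb R^n\to\mathbb R$ and $\vartheta\in\mathbb R^n$ satisfy $[F]_\gamma\le a$ and $|F(\vartheta)|\le a$. Then*
$$F=\sum_{j\ge0}\ \sum_{s'\in\{-1,1\}^n}p_{2^{-j}}*F_{j,s'},\qquad|F_{j,s'}(y)|\le Ca\,2^{-j\gamma}e^{s'\cdot(y-\vartheta)}.$$

We now define $\varphi^{\mathbf c}$ and $U^{\mathbf c}_t:=\mathcal K_t^{\mathbf c}\varphi_t^{\mathbf c}$ by induction. It suffices to prescribe $\varphi^{\mathbf c}_{t_k}$ and then solve (3.7). For the empty configuration, take
$$\varphi^\emptyset_{t_0}(x,\eta):=e^{1/2}e^{i(x+\eta[\phi])},\qquad\text{so that}\qquad U^\emptyset_{t_0}(x_{t_0},\eta_{t_0})=e^{iM(\phi)}.$$

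Let $\mathbf c'$ be $\mathbf c$ followed by $(z,j,s',\ell)$, and let $t=t(z)$. Write the variables of $\mathbf c'$ as $(x',y,\eta')$, with $x'\in\mathbb R^N$ and $y\in\mathbb R^n$. Split $\eta'=\eta+\eta^+$, where $\eta^+$ consists of the jumps that have just become large, that is, $|r|m_k\le1<|r|m_{k+1}$. At time $t$, the two states are related by
$$x_t=x_t'+\eta_t^+[V_k],\qquad X(z)=y_t+\eta'_t[\Gamma_z].\tag{3.10}$$

Apply Lemma 3.3 with $\vartheta:=Jv(\mathbf c,z)$ to
$$F(y):=A^\ell(z,y+\eta'[\Gamma_z])-A^\ell(z,\vartheta+\eta[\Gamma_z]).$$
If $\eta^+=0$, then $F(\vartheta)=0$ and we may take $a=\delta$. Otherwise we take $a=2\Lambda$. In both cases $a\le2\Lambda\,\delta^{1-|\eta^+|}$.

Put $\bar\varphi:=\varphi_t^{\mathbf c}$ if $\ell\ne3$ and $\bar\varphi:=\mathcal L_z^3\varphi_t^{\mathbf c}$ if $\ell=3$. We define
$$\varphi_t^{\mathbf c'}(x',y,\eta'):=F_{j,s'}(y)\,\bar\varphi(x'+\eta^+[V_k],\eta).$$
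On the atoms of $\eta^+$ we have $|rH_k|\le1$, so $s\cdot\eta^+[V_k]\le|\eta^+|$. Since $\varrho=e/\delta$, it follows that
$$\|\varphi_t^{\mathbf c'}\|_{\mathbf c'}\le C\delta\,2^{-j\gamma}e^{-Js'\cdot v(\mathbf c,z)}\|\bar\varphi\|_{\mathbf c}.\tag{3.11}$$
All these functions are jointly Borel in their arguments. They depend on the solution only through $g_*$.

**Proposition 3.4.** *Let $\mathcal U^{\mathbf c}:=U^{\mathbf c}_{t_k}(x_{t_k},\eta_{t_k})$. Then*
$$\mathbb E_*\mathcal U^{\mathbf c}=U^{\mathbf c}_{t_*}(0,0)+\int_{t_*<t(z)<t_k}\sum_{j,s',\ell}\mathbb E_*\mathcal U^{\mathbf c'}\,dz,\tag{3.12}$$
$$\|\varphi^{\mathbf c}_{t_k}\|_{\mathbf c}\le C(C\delta)^k\prod_{i=1}^k\tau_i^\gamma\prod_{i:\,\ell_i=3}\varrho\,m(z_i)^\alpha\ \exp\Big(C\varrho\int_S\omega(m)-J\sum_{i=1}^ks_i\cdot v(\mathbf c_{i-1},z_i)\Big).\tag{3.13}$$

*Proof.* By (3.4), at $t=t(z)$ the operator $\mathcal K_t^{\mathbf c'}$ acts on $y$ by convolution with $p_{2^{-j}}$. It acts on $x'$ as $\mathcal K_t^{\mathbf c}\mathcal L_z^\ell$ if $\ell\neq3$, and as $\mathcal K_t^{\mathbf c}$ if $\ell=3$. By (3.10) and Lemma 3.3, the bracket in (3.9) equals $\sum_{j,s'}\mathcal U^{\mathbf c'}$. The series is dominated, thanks to (3.6) and the factor $2^{-j\gamma}$. This gives (3.12).

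Estimate (3.13) follows by induction from (3.4), (3.5), (3.8) and (3.11). ∎

## 4. Controls on the proxy

### 4.1 Smoothing effect

For a convolution operator $\varphi\mapsto\int\varphi(\cdot+y)\kappa(dy)$, define $\|\cdot\|_s:=\int e^{s\cdot y}|\kappa|(dy)$. This norm is submultiplicative and dominates the operator norm for $\|\cdot\|_{\mathbf c}$.

In this subsection, integrals in $w$ run over $\{t_k<t(w)\le t_0\}$. We put $I:=\{i:\ell_i\ne3\}$ and
$$\mathcal E(\xi):=\int|V\cdot\xi|^\alpha dw+\xi\cdot D\xi,\qquad\xi\in\mathbb R^N.$$

**Proposition 4.1.** *For every configuration,*
$$\|\mathcal K_{t_k}^{\mathbf c}\|_s\le C^{k+1}e^{C\int m^\alpha}\sup_{\xi\in\mathbb R^N}\ e^{-\mathcal E(\xi)}\prod_{i\in I}\omega\big(m(z_i)+|V(z_i)\cdot\xi|\big).$$

We use two known inequalities.

**(BL)** *Geometric Brascamp–Lieb inequality* [Bal91, Bar04]. If $\pi$ is a measure on $\mathbb S^{N-1}$ with $\int\mathsf e\otimes\mathsf e\,\pi(d\mathsf e)=I_N$, then
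$$\int_{\mathbb R^N}\exp\Big(-c\int|\mathsf e\cdot\xi|^\alpha\pi(d\mathsf e)\Big)d\xi\le\Big(\int_{\mathbb R}e^{-c|r|^\alpha}dr\Big)^N.$$

**(S)** *Ball's functional Santaló inequality*, see [AKM04]. Let $\Theta$ be even and convex on $\mathbb R^N$, with $0<\int e^{-\Theta}<\infty$ and Legendre transform $\Theta^*$. Then $\int e^{-\Theta}\int e^{-\Theta^*}\le(2\pi)^N$.

*Proof of Proposition 4.1.*

*Step 1: the intrinsic scale.* We look for a matrix $\Sigma\ge D$ such that
$$\Sigma=D+\int V\otimes V\,\hat m^{\alpha-2}dw,\qquad\hat m:=\max\{m,|\Sigma^{-1/2}V|\}.\tag{4.1}$$
The right-hand side is continuous and increasing in $\Sigma$, because $\alpha<2$. It is bounded, because $|V|\le m$. Iteration from $D$ therefore converges to a solution.

Multiplying (4.1) by $\Sigma^{-1}$ and taking the trace gives $\int_{\hat m>m}\hat m^\alpha\le N$. Hence
$$\int\hat m^\alpha\le\bar N:=N+\int m^\alpha.$$
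Let $\mathcal G$ be a centred Gaussian vector with covariance $\Sigma^{-1}$. At every point, $V\cdot\mathcal G/\hat m$ has variance at most one. Also, $\mathbb E[\mathcal G\cdot D\mathcal G]\le N$.

*Step 2: truncation.* Let $\hat{\mathcal L}_w$ be $\mathcal L_w^1$ with $\hat m$ in place of $m$. Then $\mathcal L_w^1=\hat{\mathcal L}_w+\mathcal J_w$, where
$$\mathcal J_w\varphi=\int_{1/\hat m<|r|\le1/m}[\varphi(x+rV)-\varphi(x)]\,\nu(dr).$$
By (3.3), $\|\mathcal J_w\|_s\le C\hat m(w)^\alpha$, and so $\|\exp(\Lambda^{-1}\int\mathcal J_wdw)\|_s\le e^{C\bar N}$.

We expand the product in $\mathcal K^{\mathbf c}_{t_k}$ into at most $2^k$ terms. In a given term, let $I'\subset I$ index the factors equal to $\hat{\mathcal L}_{z_i}$ or $\mathcal L^2_{z_i}$. Let $\kappa$ be the kernel of their product with $\exp(\frac12\operatorname{Tr}(D\nabla^2)+\Lambda^{-1}\int\hat{\mathcal L}_wdw)$. The norm of this term is at most
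$$e^{C\bar N}\prod_{i\in I\setminus I'}\hat m(z_i)^\alpha\int e^{s\cdot y}|\kappa(y)|\,dy.\tag{4.2}$$

*Step 3: a contour shift.* The symbol of $\hat{\mathcal L}_w$ at $\zeta\in\mathbb C^N$ is $-\hat m^\alpha\Psi(V\cdot\zeta/\hat m)$, where
$$\Psi(a):=\int_{|r|\le1}(1-e^{ira}+ira)\,\nu(dr)-ic_0a.$$
On $\mathbb R$, $\Psi$ differs by a bounded function from the strictly stable exponent. The latter has real part $c|a|^\alpha$ and modulus at most $C|a|^\alpha$. For real $a,a'$ we have $|\Psi(ia')|\le Ce^{|a'|}$ and, by Cauchy–Schwarz,
$$|\Psi(a+ia')-\Psi(a)-\Psi(ia')|=\Big|\int_{|r|\le1}(e^{ira}-1)(e^{-ra'}-1)\,\nu(dr)\Big|\le C|a|^{\alpha/2}e^{|a'|}.$$
Consequently,
$$\operatorname{Re}\Psi(a+ia')\ge c|a|^\alpha-Ce^{2|a'|},\qquad|\Psi(a+ia')|\le C(1+|a|^\alpha)e^{|a'|}.$$

Let $\hat\kappa(\zeta):=\int e^{i\zeta\cdot y}\kappa(y)dy$, which is entire. Take $\zeta=\xi-i(s+\chi)$ with $\xi,\chi\in\mathbb R^N$. Since $|s\cdot V|\le\hat m$, the symbol of $\mathcal L^2_w$ is bounded by $\iota(\hat m+|V\cdot\xi|)e^{|V\cdot\chi|/\hat m}$. Using also $s\cdot Ds\le N$, we find, for some $c\in(0,1)$ fixed from now on,
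$$|\hat\kappa(\xi-i(s+\chi))|\le C^Ne^{\Theta(\chi)}e^{-2c\mathcal E(\xi)}\prod_{i\in I'}\omega\big(\hat m(z_i)+|V(z_i)\cdot\xi|\big),$$
where
$$\Theta(\chi):=\chi\cdot D\chi+\sum_{i\in I}\frac{|V(z_i)\cdot\chi|}{\hat m(z_i)}+C\int\hat m^\alpha e^{2|V\cdot\chi|/\hat m}dw.$$

Fourier inversion gives $e^{(s+\chi)\cdot y}|\kappa(y)|\le\int|\hat\kappa(\xi-i(s+\chi))|\,d\xi$. We optimize in $\chi$, integrate in $y$ and use (4.2). This yields
$$\|\mathcal K_{t_k}^{\mathbf c}\|_s\le e^{C\bar N}\,\mathcal S\int e^{-\Theta^*}dy\int e^{-c\mathcal E}d\xi,\qquad\mathcal S:=\sup_\xi e^{-c\mathcal E(\xi)}\prod_{i\in I}\omega\big(\hat m(z_i)+|V(z_i)\cdot\xi|\big).\tag{4.3}$$

*Step 4: the two integrals.* The function $\Theta$ is even and convex, and $\mathbb E\,\Theta(\mathcal G)\le C\bar N$ by Step 1. The density of $\mathcal G$ is at most $(\det\Sigma)^{1/2}$. Jensen's inequality thus gives $\int e^{-\Theta}\ge e^{-C\bar N}(\det\Sigma)^{-1/2}$. By (S),
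$$\int e^{-\Theta^*}dy\le e^{C\bar N}(\det\Sigma)^{1/2}.$$

Let $\pi$ be the image of $|\Sigma^{-1/2}V|^2\hat m^{\alpha-2}dw$ under the direction of $\Sigma^{-1/2}V$. Add to it, for each column $f$ of $\Sigma^{-1/2}D^{1/2}$, a mass $|f|^2$ at $f/|f|$. By (4.1), $\pi$ satisfies the hypothesis of (BL), and it has total mass $N$. Since $\hat m\ge|\Sigma^{-1/2}V|$ and $r^2\ge|r|^\alpha-1$,
$$\mathcal E(\Sigma^{-1/2}\xi)\ge\int|\mathsf e\cdot\xi|^\alpha\pi(d\mathsf e)-N.$$
Hence $\int e^{-c\mathcal E}d\xi\le C^N(\det\Sigma)^{-1/2}$. The determinants cancel in (4.3), which leaves $\|\mathcal K_{t_k}^{\mathbf c}\|_s\le e^{C\bar N}\mathcal S$.

*Step 5: from $\hat m$ back to $m$.* Fix $\xi$, and put $\xi':=(c/2)^{1/\alpha}(\xi+\mathcal G)$. Then $\mathcal E(\xi')\le c\mathcal E(\xi)+c\mathcal E(\mathcal G)$, and $\mathbb E\,\mathcal E(\mathcal G)\le2\bar N$.

For a standard normal variable $\mathsf n$ and real $a,a'$, we have $\mathbb E\log|a+a'\mathsf n|\ge\log\max(|a|,|a'|)-C$. Therefore, at each $z_i$,
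$$\mathbb E\log(m+|V\cdot\xi'|)\ge\log(\hat m+|V\cdot\xi|)-C.$$
The function $r\mapsto\log\omega(e^r)$ is increasing, convex and Lipschitz. By Jensen's inequality, the same bound holds with $\log\omega$ in place of $\log$. A supremum dominates an expectation, so
$$\mathcal S\le e^{C\bar N}\sup_{\xi'}e^{-\mathcal E(\xi')}\prod_{i\in I}\omega\big(m(z_i)+|V(z_i)\cdot\xi'|\big).$$
This completes the proof. ∎

### 4.2 Integration over the configurations

Fix $\lambda:=\gamma/(4n)$. Let $\Pi$ be a finite sum of squared moduli of holomorphic polynomials on $\mathbb C^N$, and let $B$ be a real positive definite matrix. Put
$$\Phi(\Pi,B):=\pi^{-N}(\det B)^{1-\lambda}\int_{\mathbb C^N}\Pi(\zeta)\,e^{-\bar\zeta\cdot B\zeta}\,d\zeta.$$

**Lemma 4.2.** *For all $\xi,f\in\mathbb R^N$,*
$$\Pi(\xi)e^{-\xi\cdot B\xi}\le(\det B)^\lambda\,\Phi(\Pi,B),\tag{4.4}$$
$$\Phi(\Pi,B+f\otimes f)+\lambda\,\Phi(|f\cdot\zeta|^2\Pi,B+f\otimes f)\le\Phi(\Pi,B).\tag{4.5}$$

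*Proof.* Both statements are additive in $\Pi$ and invariant under real linear changes of variables. We may thus assume that $B=I_N$, $f=(\sqrt a,0,\dots,0)$ and $\Pi=|\sum_\beta p_\beta\zeta^\beta|^2$.

Monomials are orthogonal for each of the weights involved, and $\Phi(\Pi,I_N)=\sum_\beta|p_\beta|^2\beta!$. Estimate (4.4) is then the Cauchy–Schwarz inequality. With $x:=a/(1+a)$, the left-hand side of (4.5) is the same sum, with the term $\beta$ multiplied by
$$(1-x)^{\beta_1+\lambda}\big(1+\lambda(\beta_1+1)x\big)\le e^{-(1-\lambda)\beta_1x}\le1.\qquad∎$$

For a configuration, set
$$\bar m:=\varrho^{1/\alpha}m,\qquad R(w,\zeta):=\bar m(w)^2+|V(w)\cdot\zeta|^2,\qquad q:=\omega(\sqrt R),$$
$$\mathcal W(\mathbf c):=\sup_{\xi\in\mathbb R^N}\ \prod_{i=1}^kq(z_i,\xi)\,\exp\Big(-\int_{t_k<t(w)\le t_0}q(w,\xi)\,dw-\xi\cdot D\xi\Big).$$

**Proposition 4.3.** *For $k\ge1$ and any fixed marks,*
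$$\int_{t_1>\dots>t_k}\mathcal W(\mathbf c)\,dz_1\cdots dz_k\le C^k\prod_{i=1}^k\tau_i^{-\gamma/2}.$$

*Proof.* *Step 1: a discrete inequality.* Let $\mu=\sum_wa_w\delta_w$ be an atomic measure on $S$ whose atoms have distinct times. We claim that
$$\sum_{z_1,\dots,z_k}\ \sup_\xi\ \prod_{i=1}^ka_{z_i}R(z_i,\xi)\,\exp\Big(-\int_{t(w)\ge t_k}R(w,\xi)\,\mu(dw)-\xi\cdot D\xi\Big)\le\lambda^{-k}(\det D)^{-\lambda},\tag{4.6}$$
where the sum runs over atoms with $t_1>\dots>t_k$. Each term increases when other atoms are removed, so we may assume that there are finitely many atoms.

Scan the atoms in order of decreasing time. Either select or skip each one, and stop after $k$ selections. By (3.4), the values of $V$ and $\bar m$ at the next atom are determined by the selections already made. To each partial history we assign
$$B:=D+\sum_{\rm scanned}a_w\,V(w)\otimes V(w),\qquad\Pi:=\prod_{\rm selected}a_wR(w,\cdot),$$
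and the value
$$\lambda^{\#\rm selected}\,\exp\Big(-\tfrac12\sum_{\rm scanned}a_w\bar m(w)^2\Big)\,\Phi(\Pi,B).$$

We have $(1+\lambda a_w\bar m^2)e^{-a_w\bar m^2/2}\le1$. Together with (4.5), this shows that the values of the two continuations of a history add up to at most its own value. Hence the histories stopped at the $k$-th selection have total value at most $\Phi(1,D)=(\det D)^{-\lambda}$.

Since $D\le I_N$, $|V|\le\bar m$ and $\lambda\le\frac12$, we also have $(\det B)^\lambda\le\exp(\frac12\sum_{\rm scanned}a_w\bar m^2)$. By (4.4), each term of (4.6) is at most $\lambda^{-k}$ times the value of its history. This proves (4.6).

*Step 2: subordination.* The function $\mathfrak b(x):=\omega(\sqrt x)=x^{\alpha/2}+\iota x^{1/2}$ has the form $\int_0^\infty(1-e^{-ax})\,\nu'(da)$ for a positive measure $\nu'$. Moreover,
$$\int_0^\infty ax\,e^{-ax}\,\nu'(da)=x\,\mathfrak b'(x)\ge\tfrac12\min(\alpha,1)\,\mathfrak b(x).\tag{4.7}$$
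Let the pairs $(w,a_w)$ form a Poisson process with intensity $dw\,\nu'(da)$. Its times are almost surely distinct.

We take the expectation of (4.6) and apply the multivariate Mecke formula [LP17, Theorem 4.4]. This replaces the sum over atoms by an integral in $\prod_idz_i\,\nu'(da_i)$, and $\mu$ by $\mu+\sum_ia_i\delta_{z_i}$. For fixed $z_1,\dots,z_k$, moving the supremum outside the expectation and the $a_i$-integrals decreases the result.

For fixed $\xi$, we have $\mathbb E\exp(-\int R\,d\mu)=\exp(-\int q\,dw)$, and by (4.7) each $a_i$-integral is at least $c\,q(z_i,\xi)$. The claim follows, because $(\det D)^{-\lambda}=\prod_i\tau_i^{-\gamma/2}$. ∎

## 5. Well-posedness

### 5.1 Control on the remainder

**Proposition 5.1.** *There is $\delta\in(0,1)$, depending only on $\alpha,c_\pm,n,\gamma,K$, such that*
$$\int_{|\mathbf c|=k}\mathbb E_*|\mathcal U^{\mathbf c}|\,d\mathbf c\le C_\phi\,2^{-k},\qquad k\ge1.$$

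*Proof.* We first compare the supremum in Proposition 4.1 with $\mathcal W(\mathbf c)$. If $\iota=1$, apply [D] to $V\cdot\xi-\xi_0\phi$. The terms in $|\xi_0|$ and $|\xi_0|^\alpha$ are at most $\xi_0^2+C_\phi$. For either value of $\iota$, we obtain a constant $C_1\ge1$ with
$$\int_{t(w)>t_k}\omega(|V\cdot\xi|)\,dw+\xi\cdot D\xi\le C_1(\mathcal E(\xi)+k)+C_\phi.$$
Put $\xi':=C_1^{-1/\alpha}\xi$, so that $C_1\mathcal E(\xi')\le\mathcal E(\xi)$. We have
$$q(\cdot,\xi')\le\omega(\bar m)+\omega(|V\cdot\xi'|),\qquad\omega(m+|V\cdot\xi|)\le Cq(\cdot,\xi'),\qquad\varrho\,m^\alpha\le q(\cdot,\xi').$$
Proposition 4.1 therefore gives
$$\|\mathcal K_{t_k}^{\mathbf c}\|_s\prod_{i:\,\ell_i=3}\varrho\,m(z_i)^\alpha\le C_\phi\,C^k\exp\Big(C\int_S\omega(\bar m)\Big)\,\mathcal W(\mathbf c).$$

We combine this with (3.13) and with (3.6) for $p=1$. Since $\omega(\bar m)\le\varrho^{1+1/\alpha}\omega(m)$,
$$\mathbb E_*|\mathcal U^{\mathbf c}|\le C_\phi(C\delta)^k\,\mathcal W(\mathbf c)\prod_i\tau_i^\gamma\ \exp\Big(C_2\varrho^{1+1/\alpha}\int_S\omega(m)-J\sum_is_i\cdot v(\mathbf c_{i-1},z_i)\Big).$$
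Here $C$ and $C_2$ do not depend on $\delta$. If $\varrho\ge C_2$, then $C_2\varrho^{1+1/\alpha}\le J$. By Lemma 3.1 and (3.2), the exponential is then at most $C_\phi e^{Ck}$.

Finally, we integrate over the points with Proposition 4.3 and sum over the marks. The result is at most
$$C_\phi\Big(C\delta\cdot3\cdot2^n\sum_{j\ge0}2^{-j\gamma/2}\Big)^k.$$
It remains to take $\delta$ small enough. ∎

### 5.2 Uniqueness

Proposition 5.1 allows us to iterate (3.12). For every $k$,
$$\mathbb E_*e^{iM(\phi)}=\sum_{l<k}\int_{|\mathbf c|=l}U^{\mathbf c}_{t_*}(0,0)\,d\mathbf c+\int_{|\mathbf c|=k}\mathbb E_*\mathcal U^{\mathbf c}\,d\mathbf c,$$
and the last term tends to zero.

The other terms depend on the solution only through $g_*$. Hence $\mathbb E_*e^{iM(\phi)}$ is a Borel function of the variables $M(\psi_l)$ with $\psi_l$ vanishing after $t_*$. This function is the same for all solutions.

Suppose that two solutions have the same characteristic functional $\mathbb Ee^{iM(\psi)}$ for all $\psi$ vanishing after $t_*$. Then they have the same value of $\mathbb Ee^{iM(\psi+\phi)}$ for every $\phi$ supported in $S$. The agreement thus extends to time $t_0$. It is trivial for $t_*=0$, and $h$ depends neither on $t_*$ nor on $\phi$. After finitely many steps the law of $M$ is determined, and with it the law of $u$.

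To recover the noise, approximate $\psi/\sigma(\cdot,u)$ in $L^\alpha(\Omega\times Z)$ by simple predictable functionals $F$ of $M$. The same approximations serve for both solutions. Each $\int F\sigma\,dL$ is a fixed Borel function of $M$, and these integrals converge to $\int\psi\,dL$ by (1.4). The joint law of $(u,L)$ is therefore unique.

### 5.3 Existence

Let $G^p(z,w):=G(z,w)\mathbf 1_{t(w)<t(z)-1/p}$. Equation (1.2) with kernel $G^p$ is solved successively on strips of length $1/p$. Call $u^p$ the solution and $M^p$ the associated functional. Estimate (3.1) holds uniformly in $p$.

The sequences $(M^p(\psi_l),L(\psi_l))_l$ are therefore tight. By Skorokhod's theorem, along a subsequence, copies $(M^p,L^p)$ converge almost surely at each $\psi_l$. By (3.1), they converge in probability at every $\psi\in\mathbb L$, to limits $M(\psi)$ and $L(\psi)$ that again satisfy (3.1). Since $G^p(z,\cdot)\to G(z,\cdot)$ in $\mathbb L$,
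$$u^p(z)\to u(z):=g(z)+M(G(z,\cdot))\quad\text{in probability, for every }z.$$
Independence of future increments from the past is preserved in the limit. Thus $L$ is a stable noise for the filtration generated by $(M,L)$, and $u$ has a predictable version by Section 3.1.

Fix $\psi\in\mathbb L$. By dominated convergence, the drift terms converge, and $\psi\sigma(\cdot,u^p)\to\psi\sigma(\cdot,u)$ in $L^\alpha(\Omega\times Z)$. Approximate the latter limit by a simple predictable process $F$ whose coefficients are bounded continuous functions of finitely many past values of $(M,L)$. Let $F^p$ be the same function of $(M^p,L^p)$. Then $F^p\to F$ in $L^\alpha(\Omega\times Z)$, and $\int F^pdL^p\to\int F\,dL$ in probability.

By (1.4), the stochastic integrals in the definition of $M^p(\psi)$ converge too. Hence
$$M(\psi)=\int\psi\,b(w,u(w))\,dw+\int\psi\,\sigma(w,u(w))\,L(dw),$$
and $u$ solves (1.2). This completes the proof of Theorem 2.2. ∎

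## 6. Appendix: proofs of complementary results

**Proof of Lemma 3.3.** Put $f(y):=F(y)/\sum_{s'}e^{s'\cdot(y-\vartheta)}$. The reciprocal of the denominator and its gradient are $O(e^{-|y-\vartheta|})$, while $|F(y)|\le a(1+|y-\vartheta|^\gamma)$. Thus $\|f\|_\infty+[f]_\gamma\le Ca$.

Take an even $\chi\in C_c^\infty(\mathbb R^n)$ equal to one near the origin. Define $f_j$ by applying to $f$ the Fourier multiplier
$$\chi(\xi)e^{|\xi|^2/2}\quad(j=0),\qquad\big(\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)\big)e^{4^{-j}|\xi|^2/2}\quad(j\ge1).$$
For $j\ge1$, the kernel is a dilate of a fixed Schwartz function with zero integral. Hence $\|f_j\|_\infty\le Ca2^{-j\gamma}$ for all $j$, and $f=\sum_jp_{2^{-j}}*f_j$. Now set
$$F_{j,s'}(y):=e^{s'\cdot(y-\vartheta)-n4^{-j}/2}\,f_j(y-4^{-j}s').$$
Completing the square gives $p_{2^{-j}}*F_{j,s'}=e^{s'\cdot(y-\vartheta)}\,(p_{2^{-j}}*f_j)$. Summing over $j$ and $s'$ gives $F$. ∎

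**Proof of [D] for the heat kernel on $\mathbb R^d$, $\alpha\ge1$.** Let $\psi=\sum_{i\le k}\xi_iG(z_i,\cdot)$, with $z_i=(t_i,x_i)$. Put
$$P_t:=\{x_i:t_i>t\},\qquad O_t:=\{x:\operatorname{dist}(x,P_t)\le3\}.$$
Let $\chi_t$ be the indicator of $\{\operatorname{dist}(\cdot,P_t)>2\}$, convolved with a fixed mollifier supported in the unit ball. Then $\chi_t=0$ near $P_t$, $\chi_t=1$ outside $O_t$ and $|\Delta\chi_t|\le C_d\mathbf 1_{O_t}$. Moreover, $\chi_t$ is piecewise constant and nondecreasing in $t$.

Set $F(t):=\int\chi_t|\psi(t,\cdot)|\,dx$. Between the times $t_i$, the function $|\psi|$ is a subsolution of the backward heat equation, so $-F'(t)\le C_d\int_{O_t}|\psi|\,dx$. At $t_i$ we have $F(t_i-)\le F(t_i)$, because the new source concentrates where $\chi_{t_i-}$ vanishes. Finally, $F=0$ from the last $t_i$ on.

Integrating twice in time, and using $|O_t|\le C_dk$ and $|\psi|\le1+|\psi|^\alpha$, we get
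$$\int_t^T\!\!\int_{\mathbb R^d}|\psi|\le(1+C_dT)\int_t^T\!\!\int_{O_{t'}}|\psi|\,dx\,dt'\le(1+C_dT)\Big(C_dTk+\int_t^T\!\!\int_{\mathbb R^d}|\psi|^\alpha\Big).\qquad∎$$
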